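# Rational curves with given normal bundle: the expected dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider rational curves of large degree in $\mathbb P^n$ whose restricted tangent bundle is almost balanced. We determine which normal bundles occur among them, and show that each occurs on a normal local complete intersection of the expected dimension. The hypothesis on the tangent bundle can be dropped when the degrees of the summands of $N(-1)$ are within a factor $4/3$ of each other, but not when the factor exceeds $3/2$. We also bound the excess dimension for every splitting type.

Let $R$ be the variety of nondegenerate immersions $f:\mathbb P^1\to\mathbb P^n$ of degree $d$, where $n\ge3$. Each such curve carries a restricted tangent bundle and a normal bundle,
$$T=\bigoplus_{k=1}^n\mathcal O(d+a_k),\qquad N=\bigoplus_{i=1}^{n-1}\mathcal O(d+b_i),\qquad \sum a_k=d,\quad \sum b_i=2d-2 .$$
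The nondecreasing sequences $a$ and $b$ are its *tangent type* and *normal type*. The locus $R(b)$ of curves of normal type $b$ has expected codimension
$$c(b)=h^1(\operatorname{End}N)=\sum_{i<j}(b_j-b_i-1)_+ .$$

The tangent type behaves well: by Ramella [Ram1], each tangent stratum is irreducible of codimension $c(a)=h^1(\operatorname{End}T)$. The normal type is harder. Sacchiero [S] showed that every $b$ with $b_1\ge2$ occurs. Ran [R] studied the generic type and the divisor on which it jumps, and raised the question of the structure of the other strata.

For $n=3$ the strata are irreducible of the expected dimension [EV], [GS], and Eisenbud and Van de Ven conjectured the same for all $n$. Miret [M] proved this when only the lowest summand is special. In general it is false: Alzati and Re [AR] found a reducible stratum, and Coskun and Riedl [CR] found components of arbitrarily large excess dimension. The survey [CLV, §3.3] poses the problem of bounding the dimensions of the strata. The joint behaviour of the two types in $\mathbb P^3$ is studied in [Ram2].

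Our main result is that, in large degree, excess dimension can occur only where the tangent type is special. Write $d=n\tau+\rho$ with $0\le\rho<n$, and let $R^\circ\subset R$ be the dense open set where $T$ is almost balanced. For $d\ge d_0(n)$ we prove the following.

* **Theorem 6.1.** The stratum $R(b)$ meets $R^\circ$ if and only if $b_1\ge\tau+1$ and fewer than $n-\rho$ of the $b_i$ equal $\tau+1$. For *every* such $b$, the intersection is a normal local complete intersection of codimension exactly $c(b)$.
* **Theorem 6.3.** If $b_{n-1}\le\frac43b_1$, the same conclusion holds for the whole of $R(b)$.

The codimensions in Theorem 6.1 go up to about $\frac{n-2}{n}\dim R$. The constant $4/3$ cannot be replaced, uniformly in $n$, by any number greater than $3/2$ (Example 6.4). For arbitrary $d$ and $b$ we show that the excess dimension of a component of $R(b)$ is at most
$$\min\Big(\hom(N,T)+O(\sqrt d),\ \ \tfrac12\sum_{i<j}(b_j-b_i)\Big).$$
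Both bounds are asymptotically attained for large $n$ (Example 6.5).

In outline, the argument runs as follows. An obstruction to the smoothness of a stratum is a polynomial solution of a linear differential system whose size depends only on $n$. The number of such solutions is bounded, up to $O(\sqrt d)$, by a problem about vector bundles. This bounds the excess, but with an error term.

To remove the error we apply the same principle to deformations of a curve *together with* an obstruction. If there are too many of these, a certain extension class is killed by a form of low degree, and the Koszul sequence of the tangent bundle forces the obstruction to vanish.

In §1 we describe obstructions, and in §2 we prove the counting lemma. The first and second order estimates occupy §3 and §4. In §5 we study $R^\circ$, and §6 contains the main theorems and the examples.

We do not prove irreducibility. In our range the components of a stratum are disjoint, so that question becomes one of connectedness. The best constant in Theorem 6.3 also remains open.

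### Notational conventions

We work over $\mathbb C$. All constants in $O(\cdot)$ depend only on $n$. A bundle on $\mathbb P^1$ is *almost balanced* if the degrees of its summands differ by at most 1. We put $K=\omega_{\mathbb P^1}$, $L=\mathcal O(d)$ and $M=b_{n-1}$.

We fix an affine coordinate $t$, write maps of split bundles as polynomial matrices, and denote $d/dt$ by a prime. The exterior derivative on a trivial bundle is $\partial$. We regard $t$ also as the section $t\,d/dt$ of $K^{-1}$.

## 1. Obstructions

Let $V=H^0(\mathcal O_{\mathbb P^n}(1))$ and $\mathcal V=V\otimes\mathcal O_{\mathbb P^1}$. View $f\in R$ as a surjection $\mathcal V\to L$, with kernel
$$H=\bigoplus\mathcal O(-a_k).$$
The map $\theta=f\partial:H\to LK$ is $\mathcal O$-linear and surjective, and its kernel is
$$E=N^*\otimes L=\bigoplus\mathcal O(-b_i).$$
Thus $E$ consists of the sections of $H$ whose derivative lies in $H$. The quotient $\mathcal V/E$ is the bundle of principal parts $P=P^1(L)\simeq2\mathcal O(d-1)$. We note that
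$$\hom(LK,L)=3,\qquad \hom(LK,P)=4,\qquad \hom(H,E)=\hom(N,T).$$
A subbundle of $\mathcal V$ stable under differentiation is constant. Since $f$ is nondegenerate, $H$ contains no nonzero such subbundle.

Near a point of $R(b)$, the variety $R$ maps to the versal deformation space of $E$, which is smooth of dimension $c(b)$. We give $R(b)$ its scheme structure as the fibre over the origin. An *obstruction* at $f$ is a nonzero element
$$\varphi\in H^0(\operatorname{End}E\otimes K)=H^1(\operatorname{End}E)^*$$
that annihilates the image of the Kodaira–Spencer map.

Every component of $R(b)$ has codimension at most $c(b)$. At a point with no obstruction, $R(b)$ is smooth of that codimension. Serre's criterion and the fibre dimension criterion for flatness therefore give the following.

**Lemma 1.1.** *Suppose that, in some open subset of $R$, the obstructed points of $R(b)$ have codimension at least $c(b)+2$. Then in that subset $R(b)$ is a normal local complete intersection of pure codimension $c(b)$, and the maps to the versal deformation space are flat along it.* ∎

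**Lemma 1.2.** *Suppose that $(\varphi,\chi)\in H^0(\operatorname{End}E\otimes K)\oplus H^0(\operatorname{End}H\otimes K)$ annihilates the image of the Kodaira–Spencer map of the pair $(E,H)$. Then there is a map $\psi:H\to\mathcal V$ with*
$$\partial(\psi y)-\psi(\partial y)=\varphi y+\chi y\qquad(y\in E).\tag{1.1}$$

*Proof.* Deform $f$ in the direction $u\otimes x$, where $u\in H^0(L)$ and $x\in V^*$. The two Kodaira–Spencer classes are the coboundaries of $j^1u\otimes x\in\operatorname{Hom}(E,P)$ and $u\otimes x\in\operatorname{Hom}(H,L)$. Put
$$\eta=x\circ(\varphi+\chi|_E)\in H^0(E^*\otimes K).$$
The hypothesis says that the coboundary $\delta\eta\in H^1(P^*\otimes K)=H^0(P)^*$ vanishes on $j^1H^0(L)$.

The derivative on $\mathcal V^*$ restricts to an operator $L^*\to P^*\otimes K$. This is, up to sign, the transpose of the second map in the Spencer sequence
$$0\to L\xrightarrow{\,j^1}P\to LK\to0.$$
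Hence $\delta\eta$ comes from $H^1(L^*)$.

On the quotients, the derivative induces $\nabla:H^*\to E^*\otimes K$, with $(\nabla z)(y)=\partial(zy)-z(\partial y)$. The map $H^0(H^*)\to H^1(L^*)$ is surjective and $\delta$ is injective, so $\eta=\nabla z$ for some $z\in H^0(H^*)$. Letting $x$ run through a basis gives $\psi$. ∎

Let $\iota:H\to\mathcal V$ and $j:E\to H$ be the matrices of the inclusions. There is a unique $g:E\to H(-1)$ with
$$\iota'j=\iota g,\tag{1.2}$$
and (1.1) becomes
$$\psi'j=\psi g+\iota j\varphi+\iota\chi j.\tag{1.3}$$

**Proposition 1.3.** *Every component of $R(b)$ has codimension at least $c(b)-\frac12\sum_{i<j}(b_j-b_i)$.*

*Proof.* Let $S$ be the space of obstructions at $f$, including $0$. Let $X_0,X_1$ be homogeneous coordinates.

Suppose $\varphi\in H^0(\operatorname{End}E\otimes K(-1))$ has both $X_0\varphi$ and $X_1\varphi$ in $S$. As in the previous proof, $\delta(x\varphi)\in H^0(P(1))^*$ kills all sections $X_0j^1u+X_1j^1v$. Such a section vanishes only if $u=v=0$, so these sections fill the $(2d+2)$-dimensional space $H^0(P(1))$. Hence $x\varphi=0$ for all $x$, and $\varphi=0$.

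It follows that $X_0S\cap X_1S=0$ in $H^0(\operatorname{End}E(-1))$. That space has dimension $\sum_{i<j}(b_j-b_i)$, and the tangent space to $R(b)$ has codimension $c(b)-\dim S$. ∎

## 2. Polynomial solutions of differential systems

Passing to the symbol of an operator by twisting with a large parameter is the classical WKB device, and the weights used below are those of Douglis and Nirenberg. What we need is a bound on the number of solutions lost by twisting.

**Lemma 2.1.** *Let $\mathcal U$ be the space of $m$-tuples of polynomials with prescribed degree bounds, and let $P_0,P_1$ be polynomial matrices. For $\kappa\in\mathbb C$ let $\nu(\kappa)$ be the dimension of the space of $u\in\mathcal U$ with*
$$P_0u+P_1(tu'+\kappa u)=0.\tag{2.1}$$
*If $\nu$ is the generic value of $\nu(\kappa)$, then $\nu(0)\le\nu+\sqrt{2m\dim\mathcal U}$.*

*Proof.* Equation (2.1) is a pencil of linear maps. A nonzero minor of maximal size has degree at most $\dim\mathcal U$ in $\kappa$, and it vanishes at each $\kappa$ to order at least $\nu(\kappa)-\nu$.

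If $u$ is a solution for $\kappa=0$ divisible by $t^i$, then $t^{-i}u$ is a solution for $\kappa=i$. So $\nu(i)\ge\nu(0)-mi$, and
$$\dim\mathcal U\ \ge\ \sum_{i\ge0}\big(\nu(0)-\nu-mi\big)_+\ \ge\ \frac{(\nu(0)-\nu)^2}{2m}.\qquad∎$$

Assign an integer *weight* to each unknown. Consider formal solutions of (2.1) in which an unknown of weight $e$ has the form $\kappa^e(u_0+\kappa^{-1}u_1+\cdots)$. After rescaling, these form a saturated submodule of $\mathcal U[[\kappa^{-1}]]$ of rank $\nu$. Their *leading terms* $u_0$ therefore form a vector space of dimension $\nu$.

In our applications $m=O(1)$ and $\dim\mathcal U=O(d)$. Hence
$$\dim\{\text{solutions for }\kappa=0\}\le\dim\{\text{leading terms}\}+O(\sqrt d).\tag{2.2}$$

## 3. The first order estimate

For an integer $r$, let $H_r\subset H$ be the sum of the summands with $a_k<r$. Let $J_r\subset E$ be the kernel of the second fundamental form $H_r\to(\mathcal V/H_r)\otimes K$. Put
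$$p_r=n-\operatorname{rk}H_r,\qquad s_r=\operatorname{rk}(H_r/J_r)-1,\qquad w(r)=h^0(H(r))-h^0(E(r)).$$
The number $w(r)$ is the dimension of $\theta H^0(H(r))$, so it is nondecreasing in $r$.

**Lemma 3.1.** *For $r>a_1$ we have $0\le s_r\le p_r$. The bundle $E/J_r$ has rank $p_r+s_r$ and degree at most $-2s_r-2\sum_{a_k\ge r}a_k$. Consequently*
$$s_r\ \ge\ \sum_{a_k\ge r}\Big(\frac{2a_k}M-1\Big).$$
*Moreover $a_n\le M$.*

*Proof.* The bundle $H_r$ is nonzero, so it is not stable under differentiation. Thus $s_r\ge0$.

The bundle $\mathcal V/H_r$ is globally generated of rank $p_r+1$, and $H_r/J_r$ embeds in its twist by $K$. Hence $s_r\le p_r$ and
$$\deg(H_r/J_r)\le-\deg H_r-2(s_r+1).$$
Since $\deg E=2-2d$, this gives the degree bound.

A quotient of $E$ has slope at least $-M$, which gives the displayed inequality. If $a_n>a_1$, taking $r=a_n$ in it gives $a_n\le M$. Otherwise $a_n=d/n\le M$. ∎

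**Proposition 3.2.** *Let $Y\subset R(b)$ be an irreducible subvariety. At a general point of $Y$,*
$$\operatorname{codim}_RY\ \ge\ c(b)-\hom(H,E)+\sum_{r>a_1}s_r\big(w(r)-w(r-1)\big)-O(\sqrt d).$$

*Proof.* Both splitting types are constant near a general point of $Y$. By Lemma 1.2,
$$\operatorname{codim}Y\ge c(b)+c(a)-\dim\{(\psi,\varphi,\chi)\text{ satisfying (1.3)}\}.$$
Multiply (1.3) by $t$ and apply (2.2), giving $\psi,\varphi,\chi$ the weights $0,1,1$. The first two orders of a formal solution satisfy
$$\psi_0j=t\iota(j\varphi_0+\chi_0j),\qquad(\psi_1+t\psi_0'-t\iota\chi_1)j=t\psi_0g+t\iota j\varphi_1 .$$
Choose formal solutions depending linearly on their leading terms.

The map $f\psi_0$ kills $E$, so it lies in $\operatorname{Hom}(LK,L)$. After imposing three linear conditions, $\psi_0=\iota x$ with $x\in H^0(\operatorname{End}H)$. After three more, $\psi_1+t\psi_0'-t\iota\chi_1=\iota z$ with $z\in H^0(\operatorname{End}H)$. The row vectors $\Theta=\theta x$ and $\Gamma=\theta z$ then satisfy
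$$\Gamma j=t\,\Theta g.\tag{3.1}$$

The row $\Theta$ determines $x$ up to $\operatorname{Hom}(H,E)$. If $x=0$, then $\chi_0$ preserves $E$ and induces zero on the line bundle $H/E$. So $\chi_0\in\operatorname{Hom}(H,E\otimes K)$, and it determines $\varphi_0$. Since
$$c(a)=\hom(H,E)+\sum_kw(a_k)-n^2,$$
we obtain
$$\operatorname{codim}Y\ge c(b)-\hom(H,E)+\sum_kw(a_k)-\dim\{(\Theta,\Gamma)\}-O(\sqrt d).\tag{3.2}$$

Over $\mathbb C(t)$, equation (3.1) defines a vector space of dimension $n+1$. From the $2n$ coordinates $\Theta_k,\Gamma_k$, select a basis of its dual greedily, in order of increasing $a_k$. Each coordinate of index $k$ takes values in a complex vector space of dimension $w(a_k)$. Hence $\dim\{(\Theta,\Gamma)\}$ is at most the sum of $w(a_k)$ over the selected coordinates.

The linear relations among the coordinates with $a_k<r$ correspond to rational vectors $y$ for which $jy$ and $gy$ both lie in $H_r$. Since $(\iota jy)'=\iota(gy+(jy)')$, these are exactly the rational sections of $J_r$. So the number of selected coordinates with $a_k\ge r$ is
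$$n+1-(2\operatorname{rk}H_r-\operatorname{rk}J_r)=p_r-s_r .$$
Summation by parts in (3.2) gives the result. The terms with $r\le a_1$ contribute $O(1)$. ∎

**Corollary 3.3.** *A component of $R(b)$ has codimension at least $c(b)-\hom(N,T)-O(\sqrt d)$, where $T$ is taken at its general point.* ∎

## 4. The second order estimate

For a positive integer $\mu$, let $F_\mu\subset E$ be the sum of the summands with $b_i<a_n+\mu$.

**Proposition 4.1.** *Let $Y\subset R(b)$ be an irreducible subvariety of constant tangent type, with $a_n\le b_1$. Suppose that at every point of $Y$ there is an obstruction whose image is not contained in $F_\mu\otimes K$. Then*
$$\operatorname{codim}_RY\ \ge\ c(b)+\frac{\mu}{n^3}-O(\sqrt d).$$

*Proof.* Put $q=\operatorname{codim}Y-c(b)$. Since $a_n\le b_1$, we have
$$\hom(H,E)=O(1),\qquad \hom(E,H)=(n+1)d+O(1).$$

**Step 1: Deforming an obstruction.** Consider the tuples $(\iota,j,g,\psi,\varphi)$ that satisfy (1.2) and (1.3) with $\chi=0$, and arise from a point of $Y$ and an obstruction as in the statement. The choices of splittings of $H$ and $E$ show that they form a constructible set of dimension at least
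$$\dim Y+h^0(\operatorname{End}E)+h^0(\operatorname{End}H)=\hom(E,H)+h^0(\operatorname{End}H)-q+O(1).$$
Fix a tuple on a component of maximal dimension. Tangent vectors there satisfy
$$\dot\iota'j+\iota'\dot j=\dot\iota g+\iota\dot g,\qquad 
\dot\psi'j+\psi'\dot j=\dot\psi g+\psi\dot g+\dot\iota j\varphi+\iota\dot j\varphi+\iota j\dot\varphi .$$
Apply (2.2), with weight 0 for $\dot\iota,\dot\psi$ and weight 1 for the other unknowns. The leading terms, which we denote by the same letters, satisfy
$$\dot\iota j=t(\iota\dot g-\iota'\dot j),\qquad \dot\psi j=t(\psi\dot g-\psi'\dot j+\iota\dot j\varphi+\iota j\dot\varphi).\tag{4.1}$$

If $\dot j=0$, then $\dot\iota$ maps $E$ into $H$, and such maps form a space of dimension at most $h^0(\operatorname{End}H)+3$. If also $\dot\iota=0$, then $\dot g=0$, and $\dot\psi$ maps $E$ into $E$ and determines $\dot\varphi$. This leaves $O(1)$ dimensions. Therefore the maps $\dot j$ occurring in solutions of (4.1) form a subspace of $\operatorname{Hom}(E,H)$ of codimension
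$$e\le q+O(\sqrt d).$$
It now suffices to derive a contradiction from the assumption
$$n^3(e+9)<\mu.\tag{4.2}$$

**Step 2: An extension attached to $\varphi$.** Let $W=(\mathcal V\oplus\mathcal V)/(\iota,\psi)(H)$. The second summand $\mathcal V$, and with it $E$, embeds in $W$. The quotient of $W$ by this summand is $\pi:W\to L$, given by $\pi(u,v)=fu$.

The second fundamental form $\varpi=(\iota',\psi'):H\to W\otimes K$ satisfies $\pi\varpi=\theta$. By (1.2) and (1.3) it also satisfies $\varpi|_E=\varphi$. Hence $U=E+\varpi(H\otimes K^{-1})$ is an extension
$$0\to E\to U\to L\to0,$$
and $W/U\simeq P$. The class of $U$ is $\lambda=\varphi_*\beta$, where $\beta\in\operatorname{Ext}^1(LK,E)$ is the class of $H$.

We shall also use the Koszul sequence
$$0\to\Lambda^2E\to\Lambda^2H\xrightarrow{\ B\ }E\otimes LK\to0,\qquad B(y\wedge z)=\theta(y)z-\theta(z)y.\tag{4.3}$$

Let $\ell:E\to\mathcal O(-M)$ be the projection to the last summand. Then $\ell\varphi=0$ for degree reasons. Let $y:\mathcal O(-a_k)\to H$ be a summand, and take
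$$\dot j=h\,y\ell,\qquad h\in H^0(\mathcal O(M-a_k)).$$
Then $\dot j\varphi=0$. For $h$ in a subspace of codimension at most $e$ we can solve (4.1), linearly in $h$.

The resulting map $\Delta=(\dot\iota,\dot\psi):H\to W$ restricts on $E$ to $t(\dot\varphi-\varpi\dot j)$, which takes values in $U$. So $\Delta$ induces a map $LK\to P$. After four more conditions on $h$, the map $\Delta$ takes values in $U$.

The maps $\pi\Delta$ and $-th\,\ell B(y\wedge\cdot)$ agree on $E$. After three more conditions they agree on $H$. We conclude:

$(*)$ *For all $v$ in a subspace of codimension at most $e+9$ of $H^0(\mathcal O(M-a_k+2))$, the map $v\,\ell B(y\wedge\cdot):H\to L$ lifts to $U$.*

**Step 3: A form of low degree.** Let $\bar E=E/F_\mu$. Write $\bar\varphi$ and $\bar\lambda$ for the images of $\varphi$ and $\lambda$ modulo $F_\mu$. By hypothesis $\bar\varphi\ne0$, so $M\ge a_n+\mu$.

The class
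$$\bar\lambda\circ\ell B\in\operatorname{Ext}^1\big(\Lambda^2H,\ \bar E\otimes K(-M)\big)$$
has fewer than $n^3$ entries. They lie in the groups $H^1(\mathcal O(a_k+a_l-b_i-M-2))$ with $b_i\ge a_n+\mu$. By $(*)$, multiplication by such an entry,
$$H^0(\mathcal O(M-a_k+2))\to H^1(\mathcal O(a_l-b_i)),$$
has rank at most $e+9$. Both spaces have dimension at least $\mu-1>e+9$.

By Sylvester's theorem on binary apolarity, the rank of such a Hankel map is the least of three numbers: the dimensions of its source and target, and the minimal degree of a nonzero form killing the entry. So each entry is killed by a nonzero form of degree at most $e+9$. By (4.2), the product $\omega$ of these forms has degree $m<\mu$. In particular
$$\omega\,\bar\lambda\circ\ell B=0,\qquad \operatorname{Hom}(H,\bar E(m))=0.\tag{4.4}$$

**Step 4: Conclusion.** By (4.4), the class $\omega\bar\lambda\circ\ell$ is the push-forward of the class of (4.3) by a map
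$$\Omega:\Lambda^2E\to\bar E\otimes K(m-M).$$
Let $\epsilon_i:\mathcal O(-b_i)\to E$ be the summands of $E$. Wedging with $\epsilon_i$ maps the extension $\beta$, twisted by $\mathcal O(-b_i)$, to (4.3). Hence
$$\Omega(\epsilon_i\wedge\cdot)_*\beta=\pm\,\ell(\epsilon_i)\,\omega\bar\lambda .$$

For $i<n-1$ the right side is zero. So the map $\Omega(\epsilon_i\wedge\cdot):E\to\bar E(m-2+b_i-M)$ extends to $H$, and it vanishes by (4.4). It follows that $\Omega=0$.

Taking $i=n-1$ now gives $(\omega\bar\varphi)_*\beta=\omega\bar\lambda=0$. So $\omega\bar\varphi:E\to\bar E(m-2)$ also extends to $H$, and therefore vanishes. This contradicts $\bar\varphi\neq0$. ∎

## 5. Curves with almost balanced tangent type

On $R^\circ$ we have $H=(n-\rho)\mathcal O(-\tau)\oplus\rho\,\mathcal O(-\tau-1)$. Call $b$ *admissible* if $b_1\ge\tau+1$ and fewer than $n-\rho$ of the $b_i$ equal $\tau+1$.

**Lemma 5.1.** *Every $f\in R^\circ$ has admissible normal type. In particular $a_n\le b_1$.*

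*Proof.* If $0\ne y\in H^0(E(r))$, then $0\neq y'\in H^0(H(r-1))$. So $r\ge\tau+1$.

If $r=\tau+1$, then $y'$ and $ry-ty'$ are sections of $H(\tau)$. Thus $y$ and $y'$ lie in $H_{\tau+1}$, so $y$ lies in $J_{\tau+1}$. This bundle has rank less than $n-\rho$. ∎

**Lemma 5.2.** *For large $d$ there is an embedding in $R^\circ$ whose normal type is a specialization of every admissible type.*

*Proof.* Put
$$(k_1,k_2,\tau_1,\tau_2)=\begin{cases}(n-\rho,\ \rho,\ \tau,\ \tau+1)&\text{if }\rho>0,\\(n-1,\ 1,\ \tau,\ \tau)&\text{if }\rho=0.\end{cases}$$
For $i=1,2$, let $\alpha_i$ be a general $V$-valued binary form of degree $\tau_i+k_i-1$. Their partial derivatives of order $k_i-1$ define a map
$$H=k_1\mathcal O(-\tau_1)\oplus k_2\mathcal O(-\tau_2)\to\mathcal V.$$

The $k_i$-jets of the $\alpha_i$ at any two points can be prescribed freely. The $n$ vectors spanning $H$ at a point become dependent in codimension 2. The $n+2$ vectors obtained by differentiating once more fail to span $V$ in codimension 2. The fibres of $H$ at two distinct points coincide in codimension $n\ge3$. So for general $\alpha_i$, the bundle $H$ is a subbundle and defines an embedding in $R^\circ$.

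The partial derivatives of order $k_i-2$ span a corank 1 subbundle
$$(k_1-1)\mathcal O(-\tau_1-1)\oplus(k_2-1)\mathcal O(-\tau_2-1)\subset E.$$
For large $d$ the quotient has smaller degree than all these summands, so the subbundle splits off. The first $n-2$ entries of the normal type are therefore the least that admissibility allows. Specialization of bundles on $\mathbb P^1$ is governed by the dominance order, so the lemma follows. ∎

Proposition 4.1 does not apply to obstructions with values in $F_\mu$. On $R^\circ$ there are none.

**Proposition 5.3.** *There is $\varepsilon=\varepsilon(n)>0$ with the following property. If $1\le\mu\le\varepsilon d$, then no obstruction at a point of $R^\circ$ has image in $F_\mu\otimes K$.*

*Proof.* Write $F=F_\mu$.

**Step 1: The map $\partial:H^1(F)\to H^1(H\otimes K)$ is injective.** Suppose $\partial\xi=0$. Call a map from $H$ or $F$ to $\mathcal O(m-\tau)$ *small* if $m=O(\mu)$.

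The matrix of $F\subset H$ has entries of degree at most $\mu$. By Cramer's rule, the annihilator $A_0$ of $F$ in $H^*\otimes\mathbb C(t)$ is spanned by small maps. For the same reason, a small map on $F$ extends to a small map on $H$ after multiplication by a nonzero form of degree $O(\mu)$.

For a small map $\alpha$ on $H$, the formula
$$(\nabla\alpha)(y)=(\alpha y)'-\alpha(y')$$
defines a small $\mathcal O$-linear map on $F$. Here $d/dt$ is regarded as an operator $\mathcal O(k)\to\mathcal O(k-1)$. Since $\partial\xi=0$, the map $\nabla\alpha$ kills $\xi$ whenever $\alpha|_F$ does.

Let $A_{i+1}$ be the span of $A_i$ and of extensions to $H$ of the maps $\nabla\alpha$, $\alpha\in A_i$. This chain stabilizes after at most $n$ steps, at a space spanned by small maps killing $\xi$. The common kernel of that space is stable under differentiation, hence zero.

Taking a determinant, we find that $\xi$ is killed by the equation of a divisor $D$ of degree $O(\mu)$. So $\xi$ is the class of a principal part $\sigma$ of $F$ along $D$, and $\partial\xi$ is the class of the principal part $\partial\sigma$ along $2D$.

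For $\varepsilon$ small we have $H^0(H\otimes K(2D))=0$. Hence the principal part $\partial\sigma$ itself vanishes. A meromorphic section of $\mathcal V$ with regular differential is regular, so $\sigma=0$ and $\xi=0$.

**Step 2: Conclusion.** Suppose $\varphi$ has image in $F\otimes K$ and annihilates the Kodaira–Spencer image. Take $\psi$ as in Lemma 1.2, with $\chi=0$.

Consider the submodule of $\mathcal V\oplus\mathcal V/F$ spanned by the sections $(y,\psi y)$, $y\in H$, and their derivatives. It surjects onto $\mathcal V$ because $\theta$ is surjective, and it meets $\mathcal V/F$ trivially by (1.1). It is therefore the graph of a map $\tilde\psi:\mathcal V\to\mathcal V/F$.

Since $f$ kills $F$ and $\partial F$, the formula
$$v\mapsto f\big(\partial(\tilde\psi v)-\tilde\psi(\partial v)\big)$$
defines an $\mathcal O$-linear map $\mathcal V\to LK$. It kills $H$ by construction. As $\operatorname{Hom}(L,LK)=0$, it vanishes.

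Thus for constant $v$ we have $f\partial(\tilde\psi v)=0$, so the coboundary of $\tilde\psi v$ in $H^1(F)$ is killed by $\partial$. By Step 1, $\tilde\psi$ lifts to a constant endomorphism of $V$. Subtracting this from $\psi$ does not affect (1.1), so we may assume $\psi(H)\subset E$.

Now $\theta\partial\psi:H\to LK^2$ is $\mathcal O$-linear, and it kills $E$ by (1.1). Hence it vanishes. So the first and second derivatives of each column of $\psi$ lie in $H$. The second derivative is a section of $H(\tau-1)$, hence zero. Since $H$ contains no nonzero constant vector, the first derivative vanishes, and then so does the column. Thus $\psi=0$ and $\varphi=0$. ∎

## 6. The dimension theorems

**Theorem 6.1.** *For each $n\ge3$ there are $d_0$ and $\delta>0$ such that the following holds for $d\ge d_0$.*

*(i) The stratum $R(b)$ meets $R^\circ$ if and only if $b$ is admissible. In that case the intersection contains embeddings.*

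*(ii) For admissible $b$, the scheme $R(b)\cap R^\circ$ is a normal local complete intersection of pure codimension $c(b)$. Its singular locus has codimension at least $\delta d$ in it.*

*(iii) Its closure in $R^\circ$ consists of all curves whose normal type is a specialization of $b$.*

*Proof.* Take $\mu=\lfloor\varepsilon d\rfloor$. By Lemma 5.1 and Proposition 5.3, Proposition 4.1 applies to every component of the obstructed locus in $R(b)\cap R^\circ$. For large $d$ that locus therefore has codimension at least $c(b)+\delta d$ in $R$. Lemma 1.1 gives (ii).

Lemma 1.1 also shows that the maps to versal deformation spaces are flat, hence open. This gives (iii). Part (i) follows from (iii) and Lemmas 5.1 and 5.2. ∎

To treat a whole stratum we must show that its tangent type cannot be very special.

**Lemma 6.2.** *Suppose $b_1\ge\frac34M$ and $d$ is large. Then the locus in $R(b)$ where $a_n\ge\frac23M$ has codimension greater than $c(b)+M/100$ in $R$.*

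*Proof.* Suppose $Y$ is a component of this locus of codimension at most $c(b)+M/100$. Note that $M/2\ge d/n\ge a_1$. Apply Proposition 3.2, keep only the terms with $r>M/2$, and use Lemma 3.1. This gives
$$\frac M{100}\ \ge\sum_{a_k>M/2}G(a_k)-O(\sqrt d),\tag{6.1}$$
where
$$G(r)=\Big(\frac{2r}M-1\Big)\big(w(r)-w(\lfloor M/2\rfloor)\big)-h^0(E(r)).$$
For $M/2<r<\frac34M$ we have $G(r)\ge0$. We claim that
$$G(r)\ge \frac M{32}-\frac M{300}-O(1)\qquad\text{for }\tfrac23M\le r\le M.\tag{6.2}$$
Since $\frac23M\le a_n\le M$, this contradicts (6.1) for large $d$.

Define $x$ by $\sum(M-b_i)=nxM/4$, so that $0\le x\le1-1/n$. By convexity,
$$h^0(E(r))\le nx\big(r-\tfrac34M\big)_++O(1)\qquad(r\le M).$$
The function $k(r)=\#\{i:b_i\le r\}$ has mean $nx$ on $[\frac34M,M]$. By Jensen's inequality,
$$c(b)\le\int_{3M/4}^M k(r)(n-k(r))\,dr\le\tfrac14n^2Mx(1-x).$$
By [Ram1], $c(a)\le\operatorname{codim}Y$. Also $n\sum(a_k-d/n)_+\le c(a)+O(1)$. Therefore
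$$\begin{aligned}w(\lfloor M/2\rfloor)&=\frac{nM}2-d+\sum\Big(a_k-\frac M2\Big)_++O(1)\\&\le\frac{nM}2-d+\frac{nMx(1-x)}4+\frac M{300}+O(1).\end{aligned}$$
Finally, $w(r)\ge nr-d-h^0(E(r))$.

Writing $r=\sigma M$, these estimates give $G(r)\ge nM\gamma-M/300-O(1)$, where
$$\gamma=(2\sigma-1)\Big(\sigma-\frac12-\frac{x(1-x)}4\Big)-2\sigma x\Big(\sigma-\frac34\Big)_+ .$$
For $\frac23\le\sigma\le\frac34$ we have $\gamma\ge\frac13(\frac16-\frac1{16})>\frac1{64}$. For $\sigma\ge\frac34$ we can write
$$\gamma=\frac{1-\sigma}2+(1-x)\Big[2\sigma\Big(\sigma-\frac34\Big)-\frac{(2\sigma-1)x}4\Big].$$
If $\frac34\le\sigma\le\frac78$, this is at least $\frac1{16}-\frac3{64}=\frac1{64}$. If $\sigma\ge\frac78$, the bracket is at least $2\sigma^2-2\sigma+\frac14\ge\frac1{32}$. In all cases $\gamma\ge\frac1{32n}$, which proves (6.2). ∎

**Theorem 6.3.** *For each $n\ge3$ there are $d_0$ and $\delta>0$ with the following property. If $d\ge d_0$ and $b_{n-1}\le\frac43b_1$, then $R(b)$ is a nonempty normal local complete intersection of pure codimension $c(b)$. Its singular locus has codimension at least $\delta d$ in it.*

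*Proof.* For large $d$ the type $b$ is admissible, so $R(b)$ is nonempty. Let $Y$ be an irreducible locally closed subset of the obstructed locus, of constant tangent type.

If $a_n\ge\frac23M$, then $\operatorname{codim}Y>c(b)+M/100$ by Lemma 6.2. Otherwise $F_\mu=0$ for $\mu=\lfloor M/12\rfloor$, and Proposition 4.1 gives
$$\operatorname{codim}Y\ge c(b)+\frac M{12n^3}-O(\sqrt d).$$
Since $M\ge2d/n$, Lemma 1.1 completes the proof. ∎

*Example 6.4: The ratio $3/2$.* Consider a monomial curve whose consecutive exponents differ by $g_1,\dots,g_n$, with $g_1=g_n=1$. It is embedded, with tangent type $(g_k)$ and normal type $(g_k+g_{k+1})$, up to order [CR, §3].

Let $n\ge7$ be odd, let $u>v\ge2$, and take the differences
$$(1,\ u-1,\ 1,\ v-1,\ 1,\ \dots,\ v-1,\ 1).$$
Then
$$b=(v,\dots,v,u,u),\qquad d=u+1+\tfrac12(n-3)v,\qquad c(b)=2(n-3)(u-v-1).$$

Near this curve, the determinantal locus $h^1(H(u-3))\ge1$ has codimension at most $n(u-2)-d+1$. By semicontinuity, its points have $a_{n-1}<a_n=u-1$ and $v\le b_i\le u$ for all $i$.

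Apply Lemma 3.1 with $r=u-1$. The case $s_r=0$ would give $u\le2$. So $s_r=1$, and $E$ has a rank 2 quotient of degree at most $-2u$. This forces the normal type to be $b$. Hence $R(b)$ has excess dimension at least
$$(n-5)u-\tfrac32(n-3)v-O(1).$$
This grows linearly in $d$ when $u/v$ is fixed and greater than $\frac32\cdot\frac{n-3}{n-5}$.

*Example 6.5: The general bounds.* Let $r=d-n+1$ be large, and consider
$$f=(h,\ th,\ \dots,\ t^{n-1}h,\ h_1),$$
where $h$ and $h_1$ are general of degrees $r$ and $d$. These are among the curves constructed in [S]. They have $a=(1,\dots,1,r)$ and $b=(2,\dots,2,2r)$.

They depend on $2d+O(1)$ parameters, while $c(b)=2(n-2)d+O(1)$. So the excess dimension is at least $(n-3)d-O(1)$. Proposition 1.3 and Corollary 3.3 each bound it by $(n-2)d+O(\sqrt d)$. Thus neither bound can be improved by a constant factor independent of $n$.
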